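# The Fundamental Theorem of Tropical Differential Algebraic Geometry over Countable Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fundamental Theorem of Tropical Differential Algebraic Geometry identifies the supports of the power series solutions of a differential system with the solutions of its tropicalization. It is known for algebraically closed fields of characteristic zero that are uncountable or, more generally, of infinite transcendence degree over the field of definition of the system. We show that transcendence degree $r$ is enough, where $r$ is the order of the nonlinear part of the system, and that this bound is optimal for every $r$. For systems with polynomial coefficients we remove the condition on the size of the field in three cases: linear systems, systems with algebraic solutions, and ordinary systems with holonomic solutions. The first case answers a question of Aroca et al.

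## 1. Introduction

Let $K$ be a field of characteristic zero, let $t=(t_1,\dots,t_m)$, and let $R_{m,n}=K[[t]]\{x_1,\dots,x_n\}$ be the ring of differential polynomials. Let $\Sigma\subseteq R_{m,n}$ generate the differential ideal $G$. The Fundamental Theorem for $\Sigma$ over $K$ is the equality
$$\operatorname{Supp}(\operatorname{Sol}(G))=\operatorname{Sol}(\operatorname{trop}(G)).\tag{1}$$

For uncountable algebraically closed $K$, it was proved by Aroca, Garay and Toghani [2] when $m=1$, and by Falkensteiner, Garay-López, Haiech, Noordman, Toghani and Boulier [8, Theorem 6.1] for all $m$. Boulier, Falkensteiner, Noordman and León Sánchez [5] replaced uncountability by infinite transcendence degree over the field of definition. Gallinaro and Mereta [9] treated valued fields, after passing to an extension field.

None of these results lifts tropical solutions to $\overline{\mathbb Q}[[t]]$, and (1) can fail there [8, Remark 7.3]. Aroca et al. [1] gave a linear counterexample with power series coefficients over countable fields. They asked what happens when the coefficients are polynomials.

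In this paper we attach to a system its *nonlinear order* $r\in\mathbb Z_{\ge0}\cup\{\infty\}$. It is zero for linear systems, and for a single ordinary equation in one unknown it is at most the usual order. Theorem 6.1 shows that transcendence degree $r$ suffices, and that no smaller value does. The case $r=\infty$ gives back the results of [5] and [8].

For polynomial coefficients we go below this bound. Theorem 6.2 shows that an algebraic solution, or a holonomic solution in one variable, can be specialized to an algebraic extension of the field of definition without losing any of its nonzero coefficients. Theorem 6.3 answers the question of [1]: the equality (1) holds for all linear systems with polynomial coefficients exactly when $K$ is not finitely generated. Over $\overline{\mathbb Q}$ we obtain the following picture.

| Systems with polynomial coefficients | $m=1$ | $m\ge2$ |
|---|---|---|
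| linear | (1) holds | (1) holds |
| all solutions algebraic | (1) holds | (1) holds |
| all solutions holonomic | (1) holds | not settled here |
| finite order | not settled here | (1) can fail |
| arbitrary | (1) can fail | (1) can fail |

Section 2 reduces (1) to a question about fields of coefficients, and Section 3 bounds these fields. Section 4 studies the zeros of recursive sequences depending on a parameter. Section 5 constructs the specializations. The main results are stated and proved in Section 6, and Section 7 contains the examples that show their limits.

All fields have characteristic zero. A **system with polynomial coefficients** is a finite subset of $K[t]\{x_1,\dots,x_n\}$. A system is **linear** if its elements have degree at most one. We write $\partial_i=\partial/\partial t_i$, and $k((t))$ for the fraction field of $k[[t]]$.

## 2. Tropical solutions and extension fields

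We first recall the definitions of [8]. For $X\subseteq\mathbb Z_{\ge0}^m$, let $\operatorname{Vert}X$ be the set of vertices of the convex hull of $X+\mathbb R_{\geq0}^m$. Write $x_{i,J}=\partial^Jx_i$, and let $S=(S_1,\dots,S_n)$ be a tuple of subsets of $\mathbb Z_{\ge0}^m$. The value at $S$ of a term $\alpha\prod x_{i,J}^{M_{i,J}}$ is
$$\operatorname{Vert}\Bigl(\operatorname{Supp}\alpha+\sum M_{i,J}\bigl((S_i-J)\cap\mathbb Z_{\ge0}^m\bigr)\Bigr),$$
where sums and multiples are Minkowski sums. The tuple $S$ solves $\operatorname{trop}(P)$ if every vertex of the union of the values of the terms of $P$ occurs for at least two terms. It is a **tropical solution**, that is, an element of $\operatorname{Sol}(\operatorname{trop}(G))$, if this holds for all $P\in G$.

A **solution over** a field $L$ is a solution in $L[[t]]^n$. The following is the part of the argument of [8] that needs no hypothesis on $K$.

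**Proposition 2.1.** *A tuple $S$ is a tropical solution if and only if it is the support of a solution of $\Sigma$ over some extension field of $K$.*

*Proof.* The support of a solution over $L$ is a tropical solution by [8, Proposition 5.7], applied over $\overline L$.

Conversely, let $S$ be a tropical solution. Let $\mathfrak a\subseteq K[x_{i,J}]$ be generated by the $P|_{t=0}$ with $P\in G$ and the $x_{i,J}$ with $J\notin S_i$. Suppose that $\mathfrak a$ contains a monomial $E$, possibly $1$, in the variables with $J\in S_i$. Then some $P\in G$ has $P|_{t=0}\equiv E$ modulo the other variables. The origin then occurs in the value of exactly one term of $P$, a contradiction.

Hence some prime ideal $\mathfrak p\supseteq\mathfrak a$ contains no such monomial. Let $a_{i,J}$ be the image of $x_{i,J}$ in the residue field of $\mathfrak p$. The series $\varphi_i=\sum a_{i,J}t^J/J!$ have supports $S_i$. For $P\in G$, all derivatives of $P(\varphi)$ vanish at the origin, so $P(\varphi)=0$. ∎

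**Definition 2.2.** Let $\Sigma$ have coefficients in $k[[t]]$ for a subfield $k\subseteq K$. It has **nonlinear order at most $r$** over $k$ if the unknowns can be divided into two groups such that:

1. every element of $\Sigma$ has total degree at most one in the unknowns of the second group and their derivatives;
2. for every solution over an extension of $k$, the components in the first group and their derivatives generate a field of transcendence degree at most $r$ over $k((t))$.

If this holds with $r$ finite and the second group empty, $\Sigma$ has **finite order**. Every system has nonlinear order at most $\infty$.

A series in one variable is **holonomic** if it satisfies a nonzero homogeneous linear differential equation with polynomial coefficients. Equivalently, its coefficient sequence $(a_j)$ is **P-recursive**: it satisfies a nonzero homogeneous linear recurrence whose coefficients are polynomials in $j$. Termwise products and interlacings of P-recursive sequences are P-recursive [13]. A sequence that is P-recursive over a finite extension of a field also satisfies a recurrence over that field, by counting dimensions.

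## 3. The field of coefficients of a power series

Put $\theta=\sum t_i\partial_i$. For $\xi\in L[[t]]$, let $\xi_N$ be its homogeneous part of degree $N$, and let $\xi_{<N}$ be the sum of the lower parts. For $P\in L[[t]][X_0,\dots,X_r]$, write $P[\xi]=P(\xi,\theta\xi,\dots,\theta^r\xi)$. We use a recursion that goes back to Hurwitz in one variable; see [7].

**Lemma 3.1.** *Suppose that $P[\xi]=0$ and that the series $P_l=(\partial P/\partial X_l)[\xi]$ are not all zero. Let $d$ be their least order, and put $\chi(N)=\sum_l(P_l)_dN^l$. This is a nonzero element of $L[t,N]$, determined by $P$ and $\xi_{<d+1}$, and*
$$\chi(N)\,\xi_N=-\bigl(P[\xi_{<N}]\bigr)_{N+d}\qquad(N>d).\tag{2}$$

*Proof.* By Taylor's formula, $P[\xi_{<N}]$ equals $-\sum_lP_l\,\theta^l(\xi-\xi_{<N})$ up to terms of order at least $2N$. Compare the parts of degree $N+d<2N$. ∎

The hypothesis on the $P_l$ holds when $P$ has least total degree among the nonzero relations with coefficients in a given subring of $L[[t]]$.

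**Proposition 3.2.** *Let $\xi$ be a finite tuple of power series over an extension of $k$. Suppose that $\xi$ and its derivatives generate a field $\mathcal E$ of transcendence degree at most $r<\infty$ over $k((t))$. Then the field $F$ generated over $k$ by the coefficients of $\xi$ is finitely generated over $k$, and $\operatorname{trdeg}_kF\le r$.*

*Proof.* Lemma 3.1 applies to each component, with $P$ defined over $k[[t]]$. Since $\chi(N)\ne0$ for large $N$, equation (2) shows that finitely many coefficients generate $F$.

For the bound we use an argument with derivations in the manner of Ax [3]. Let $\delta_1,\dots,\delta_s$ be a basis of $\operatorname{Der}_k(F)$, so that $s=\operatorname{trdeg}_kF$. Let them act coefficientwise on $F[[t]]$, and extend them to $\Omega=F((t))$. They vanish on $k((t))$ and commute with the $\partial_i$. The $\Omega$-space $\operatorname{Der}_{k((t))}(\mathcal E,\Omega)$ has dimension at most $r$. It is therefore enough to show that the restrictions $\delta_l|_{\mathcal E}$ are independent over $\Omega$.

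Take a shortest nontrivial relation $\sum\lambda_l\delta_l|_{\mathcal E}=0$, with one coefficient equal to $1$. Its commutator with $\partial_i$ is the shorter relation $\sum\partial_i(\lambda_l)\delta_l|_{\mathcal E}=0$. So all the $\lambda_l$ are constants of $\Omega$. These lie in $F$, as one sees in $F((t_1))\cdots((t_m))$. Now $\sum\lambda_l\delta_l$ kills every coefficient of $\xi$, so it vanishes on $F$. This is a contradiction. ∎

**Lemma 3.3.** *Let $F\subseteq K$ with $[K:F]=\infty$. If a linear system with coefficients in $F[[t]]$ has a solution over an extension of $F$, then it has a solution over $K$ with the same support.*

*Proof.* The $F$-span of $1$ and the coefficients of the solution has at most countable dimension. Choose an injective $F$-linear map from this span to $K$ that fixes $1$, and apply it coefficientwise. ∎

## 4. Zeros of recursive sequences with a parameter

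This section proves the following statement. For recurrences that do not depend on $j$, the limiting zeros were described by Beraha, Kahane and Weiss [4].

**Proposition 4.1.** *Let $(a_j)$ be a P-recursive sequence in $\mathbb C(c)$, and let $I$ be an infinite set of indices with $a_j\neq0$. There are an infinite set $I'\subseteq I$ and an open disc in which no $a_j$ with $j\in I'$ has a zero.*

We will write $a_j$ as a finite sum of exponential factors multiplied by functions with asymptotic expansions. The difficulty is that summands of equal size can cancel to all orders. We deal with it by choosing these functions so that the formal linear relations between them hold exactly.

Fix $e\ge1$. The variable $z$ stands for $j^{-1/e}$, and $\sigma(z)=z(1+z^e)^{-1/e}$ is the shift $j\mapsto j+1$. For a convergent series $f$, we write $f_j$ for its value at $z=j^{-1/e}$. Identities between sequences are meant for large $j$.

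Let $\mathcal O(U)$ be the algebra of bounded holomorphic functions on a disc $U$, with the supremum norm. To **shrink** $U$ is to replace it by a smaller disc, not necessarily concentric. For a sequence $f_j\in\mathcal O(U)$ and a series $f=\sum f^{(\nu)}z^\nu\in\mathcal O(U)((z))$, write $f_j\sim f$ if
$$\Bigl\|f_j-\sum_{\nu<N}f^{(\nu)}j^{-\nu/e}\Bigr\|=O(j^{-N/e})\quad\text{for all }N.$$
Every series is the expansion of some sequence: take partial sums of slowly increasing length. Expansions respect sums, products and the shift. After shrinking $U$, they also respect the inversion of a given nonzero series.

We use the formal classification of difference systems ([11], [12, Chapter 6]):

> If $\mathbb F$ is algebraically closed and $A$ is an invertible matrix over $\mathbb F((z))$, then, after replacing $e$ by a multiple, there is an invertible matrix $T$ over $\mathbb F((z))$ with $AT=\sigma(T)D$. Here $D$ is block diagonal, with blocks $d\,(1+z^e\mathsf N)$, where $d\in\mathbb F((z))^\times$ and $\mathsf N$ is a nilpotent Jordan block.

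We only need this for fields isomorphic to $\mathbb C$. Each $d$ may be multiplied by any element of $1+z^{e+1}\mathbb F[[z]]$, because these elements have the form $\sigma(g)/g$. In particular, $d$ may be taken to be a Laurent polynomial.

The next lemma is a version for sequences of a classical fixed point argument; compare [10].

**Lemma 4.2.** *Let $A_j\sim A$ with $\det A\ne0$, and let $b_j\sim0$. Let $h_j(c,u)$ be holomorphic for $c\in U$ and $|u|<j^{-C}$, with $|h_j(c,u)|\le j^C|u|^2$. After shrinking $U$, there is a sequence $u_j\sim0$ with*
$$u_{j+1}=A_ju_j+b_j+h_j(c,u_j).$$

*Proof.* Apply the classification over an algebraic closure of $\operatorname{Frac}\mathcal O(U)$, with Laurent polynomials $d$. Any finitely many elements of this field become bounded holomorphic functions on a smaller disc. Put $\|u\|_N=\sup_{j\ge j_1}j^N\|u_j\|$, where $j_1$ is large.

Consider first the scalar equation $u_{j+1}=d_ju_j+b_j$. After shrinking $U$,
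$$\log|d_j|=\mu\log j+\sum_{s=0}^{e-1}\rho_s(c)j^{-s/e}+O(1/j),$$
where each harmonic function $\rho_s$ is identically zero or bounded away from zero. So one of two cases holds uniformly on $U$.

* For some $\kappa\ge0$ we have $|d_j|\ge(j/(j+1))^\kappa$. Then put $u_j=-\sum_{l\ge j}b_l/(d_j\cdots d_l)$.
* For every $N$ we eventually have $|d_j|\le(j/(j+1))^N$. Then put $u_j=\sum_{j_1\le l<j}d_{j-1}\cdots d_{l+1}b_l$.

In both cases $\|u\|_{N-1}\le C_N\|b\|_N$ for all large $N$, with $C_N$ independent of $j_1$. Since $D$ is triangular, we obtain a linear operator $\mathcal G$ that solves $u_{j+1}=D_ju_j+b_j$ and satisfies
$$\|\mathcal Gb\|_N\le C'_N\|b\|_{N+C_0}$$
for all large $N$. The constants do not depend on $j_1$, and $C_0$ does not depend on $N$.

Now change variables by a sufficiently long truncation of $T$, shrinking $U$ again. We may then assume that $A_j=D_j+\Gamma_j$ with $\Gamma_j=O(j^{-C_0-1})$. The hypotheses on $b$ and $h$ persist with a larger $C$.

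Fix a large $N$. By Cauchy's estimates, $u\mapsto\Gamma_ju+h_j(c,u)$ has Lipschitz constant $O(j^{-C_0-1})$ on $|u|\le j^{-N}$. Hence, for large $j_1$, the map $u\mapsto\mathcal G(\Gamma u+b+h(u))$ is a contraction of the ball $\|u\|_N\le1$ into itself. Its fixed point solves the equation. The same estimates show that $\|u\|_{N'}<\infty$ implies $\|u\|_{N'+1}<\infty$ for $N'\ge N$. Thus $u_j\sim0$. ∎

Let $\mathbb K=\mathbb C((z))$, and let $\mathbb K_0$ be its subfield of convergent series.

**Lemma 4.3.** *Let $\mathbb K_1\subseteq\mathbb K$ be a finitely generated extension of $\mathbb K_0$ with $\sigma\mathbb K_1\subseteq\mathbb K_1$. Evaluation on $\mathbb K_0$ extends to a ring homomorphism $f\mapsto(f_j)$ from $\mathbb K_1$ to germs of complex sequences, such that $f_j\sim f$ and $(\sigma f)_j=f_{j+1}$.*

*Proof.* Write $\mathbb K_1=\mathbb K_0(\xi,\eta)$, where the tuple $\xi$ is a transcendence basis and $p(\xi,\eta)=0$ for an irreducible $p\in\mathbb K_0[X,Y]$. Choose sequences $\xi_j^\circ\sim\xi$ and $\eta_j^\circ\sim\eta$. Then $p_j(\xi_j^\circ,\eta_j^\circ)\sim0$, while $|\partial_Yp_j(\xi_j^\circ,\eta_j^\circ)|$ is bounded below by a power of $j$.

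By Rouché's theorem there are $C_1,C_2$ such that, for $|u|<j^{-C_1}$, the polynomial $p_j(\xi_j^\circ+u,Y)$ has exactly one root $\eta_j(u)$ within $j^{-C_2}$ of $\eta_j^\circ$. This root is holomorphic in $u$, and $\eta_j(u_j)\sim\eta$ whenever $u_j\sim0$. Every $u_j\sim0$ therefore defines a homomorphism
$$\xi\mapsto\xi_j^\circ+u_j,\qquad\eta\mapsto\eta_j(u_j)$$
with $f_j\sim f$. It is defined on all of $\mathbb K_1$, because a sequence with a nonzero expansion is eventually nonzero.

Write $\sigma\xi=\Psi(\xi,\eta)$ with $\Psi$ rational over $\mathbb K_0$. We require
$$\xi_{j+1}^\circ+u_{j+1}=\Psi_j\bigl(\xi_j^\circ+u_j,\eta_j(u_j)\bigr).$$
After increasing $C_1$, the right side is holomorphic and polynomially bounded on $|u_j|<j^{-C_1}$. Its value at zero has expansion $\sigma\xi$. Its derivative at zero has as expansion the Jacobian matrix of $\sigma\xi$ with respect to $\xi$. This matrix is invertible, since $\sigma\xi$ is algebraically independent over $\sigma\mathbb K_0=\mathbb K_0$. Lemma 4.2, with data constant in $c$ and evaluated at one point, gives a solution $u_j\sim0$.

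Now $(\sigma f)_j=f_{j+1}$ holds on $\mathbb K_0(\xi)$. For $f=\eta$, both sides are roots of $p_{j+1}(\xi_{j+1},Y)$ with expansion $\sigma\eta$. They agree by the uniqueness above. ∎

*Proof of Proposition 4.1.* Write the recurrence as $v_{j+1}=M_jv_j$, where $M$ is invertible over $\mathbb C(c,j)$ and $a_j$ is the first coordinate of $v_j$.

**Step 1: the normal form.** Over $\mathbb F=\overline{\mathbb C(c)}$, write $MT=\sigma(T)D$. Group the scalars $d$ into classes modulo $\mathbb K^\times(1+z^{e+1}\mathbb F[[z]])$. In each class $\kappa$, choose a Laurent polynomial $\delta^{(\kappa)}$. We may assume that every $d$ in this class is $\delta^{(\kappa)}$ times an element of $\mathbb C[z^{\pm1}]$. Then $D$ is defined over a finite extension $F$ of $\mathbb C(c)$. The column $\tau$ of all entries of $T$ satisfies $\sigma\tau=B\tau$, with $B$ invertible over $F(z)$.

We claim that, after enlarging $F$ and realizing it as a field of meromorphic functions on a suitable disc $U$, all coefficients of $T$ lie in $F\cap\mathcal O(U)$. Put $\nabla=z^{-e}(\sigma-1)$. The $\mathbb K_0F$-span of the entries of $T$ is stable under $\nabla$. So each entry $y=\sum y^{(\nu)}z^\nu$ satisfies a nontrivial equation $\sum b_i\nabla^iy=0$ with $b_i\in\mathbb K_0\otimes_{\mathbb C}F$.

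We have $\nabla z^\nu=-(\nu/e)z^\nu+\cdots$. After scaling the equation, there is thus a monic $\pi\in F[\nu]$ such that $\pi(\nu)y^{(\nu)}$ is a combination of earlier coefficients of $y$. The multipliers lie in a fixed finite-dimensional $\mathbb C$-subspace of $F$. Choose a disc on which this subspace and the coefficients of $\pi$ consist of bounded holomorphic functions. There $\pi(\nu)$ is invertible in $\mathcal O(U)$ for all large $\nu$. Adjoining finitely many coefficients to $F$ and shrinking $U$ proves the claim.

**Step 2: making the relations exact.** The fields $\mathbb K$ and $F$ are linearly disjoint over $\mathbb C$ in $F((z))$. Let $w$ be a maximal subtuple of $\tau$ that is independent over $\mathbb KF$, and write $\tau=Rw$. Then $\sigma w=Aw$, where $A$ consists of rows of $BR$, and independence gives
$$\sigma(R)A=BR.\tag{3}$$
The columns of $R$ are independent, so $A$ is invertible.

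Expand the entries of $R$ in a $\mathbb C(c)$-basis of $F$. Write the coordinates, which lie in $\mathbb K(c)$, in lowest terms with monic denominators. Let $\mathbb K_1$ be generated over $\mathbb K_0$ by their coefficients. This is the smallest extension of $\mathbb K_0$ for which $R$ is defined over $\mathbb K_1F$. Since $\sigma R=BRA^{-1}$, we have $\sigma\mathbb K_1\subseteq\mathbb K_1$.

Extend the homomorphism of Lemma 4.3 $F$-linearly, and then to the fraction field $\mathbb K_1F$. After shrinking $U$, we have $R_j\sim R$ and $A_j\sim A$, and (3) becomes $R_{j+1}A_j=B_jR_j$. Take any sequence with expansion $w$ and correct it by Lemma 4.2. This gives $w_j\sim w$ with $w_{j+1}=A_jw_j$. The entries of $R_jw_j$ then form matrices $T_j\sim T$ with $M_jT_j=T_{j+1}D_j$.

**Step 3: controlling cancellation.** For a large $j_1$, after shrinking $U$, we have
$$v_j=T_jD_{j-1}\cdots D_{j_1}\beta,$$
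where $\beta=T_{j_1}^{-1}v_{j_1}$ has entries in $\mathcal O(U)$. Each block of the product is a matrix independent of $c$, multiplied by one of the functions $E_j^{(\kappa)}=\prod_{j_1\le l<j}\delta_l^{(\kappa)}$. We may assume that these functions have no zeros on $U$.

Let $\Delta\in\mathbb K_1\otimes F$ be a common denominator of $R$. The entries of $\Delta_jR_j$ stay in a fixed finite-dimensional $\mathbb C$-subspace of $F$. After shrinking $U$, the $\Delta_j$ are holomorphic, and there are finitely many $\mathbb C$-independent $g_i\in\mathcal O(U)$ such that
$$\Delta_ja_j=\sum_\kappa E_j^{(\kappa)}H_j^{(\kappa)},\qquad H_j^{(\kappa)}\in W_j:=\operatorname{span}_{\mathbb C}\{g_iw_j^{[l]}\}_{i,l}.\tag{4}$$
Here $w^{[l]}$ denotes the $l$-th entry of $w$.

The series $g_iw^{[l]}$ are independent over $\mathbb K$. Indeed, suppose that $\sum\lambda_{il}g_iw^{[l]}=0$. Write $g_i=\sum_\mu f_{i\mu}\omega_\mu$, where $f_{i\mu}\in F$ and the functions $\omega_\mu$ are independent over $F$. The coefficients of $w$ lie in $F$, so $\sum_{i,l}\lambda_{il}f_{i\mu}w^{[l]}=0$ for each $\mu$. By the choice of $w$, all the sums $\sum_i\lambda_{il}f_{i\mu}$ vanish. Hence $\sum_i\lambda_{il}g_i=0$ for each $l$, and all $\lambda_{il}$ are zero.

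Let $W$ be the $\mathbb K$-span of these series. Since $\mathbb K$ is complete, the $z$-adic norm on $W$ is equivalent to a coordinate norm. So $W\cap\mathcal O(U)[[z]]$ is a free $\mathbb C[[z]]$-module of rank $\dim W$, and the constant terms of a basis are independent over $\mathbb C$. Truncating coordinates, we may take the basis to consist of $\mathbb C[z^{\pm1}]$-combinations of the $g_iw^{[l]}$.

The corresponding elements of $W_j$ converge uniformly to independent functions. As $\dim W_j\le\dim W$, they form a basis of $W_j$ for large $j$. Therefore every sequence of nonzero elements of the spaces $W_j$, suitably rescaled, has a subsequence that converges uniformly to a nonzero function.

**Step 4: a dominant summand.** Pass to an infinite subset of $I$ on which the same summands of (4) are nonzero. There is at least one such summand. By Step 3, we may assume for each of them that
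$$H_j^{(\kappa)}=\rho_j^{(\kappa)}\bigl(H^{(\kappa)}+o(1)\bigr),$$
with numbers $\rho_j^{(\kappa)}>0$ and $H^{(\kappa)}\ne0$. Shrink $U$ so that each $H^{(\kappa)}$ is bounded away from zero.

For $\kappa\ne\kappa'$, write $\delta^{(\kappa)}/\delta^{(\kappa')}=z^\mu\exp\bigl(\sum_{s\ge0}q_s(c)z^s\bigr)$. The classes differ, so one of $q_0,\dots,q_e$ is nonconstant. Let $q_s$ be the first. Put $\Lambda_j=\sum_{j_1\le l<j}l^{-s/e}$, which tends to infinity. Then, uniformly on $U$,
$$\log\left|\frac{\rho_j^{(\kappa)}E_j^{(\kappa)}}{\rho_j^{(\kappa')}E_j^{(\kappa')}}\right|=\Lambda_j\bigl(\gamma_j+\operatorname{Re}q_s(c)+o(1)\bigr)$$
for some real numbers $\gamma_j$. Pass to a subsequence with $\gamma_j\to\gamma\in[-\infty,\infty]$, and shrink $U$ so that $\gamma+\operatorname{Re}q_s$ is bounded away from zero. The quotient then tends uniformly to $0$ or to $\infty$.

After doing this for all pairs, one summand of (4) dominates the others uniformly. So $\Delta_ja_j$, and hence $a_j$, has no zeros on $U$ for the large indices in the subsequence. ∎

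## 5. Specializations that preserve the support

**Proposition 5.1.** *Let $k$ be finitely generated over $\mathbb Q$, let $F$ be a finite extension of the rational function field $k(c)$, and let $\varphi$ be a finite tuple in $F[[t]]$. Assume that*

* *(a) $m=1$ and the components are holonomic, or*
* *(b) the components are algebraic over $F(t)$.*

*Then $F$ has a discrete valuation ring $\mathcal V\supseteq k$ in which every nonzero coefficient of $\varphi$ is a unit.*

*Proof in case (a).* Interlace the coefficient sequences into one P-recursive sequence $(a_j)$. It satisfies a recurrence with coefficients in $k[c,j]$. For large $j$, the leading coefficient is a nonzero polynomial in $c$ of bounded degree. So there is $d_0$ such that all $a_j$ are integral over $k[c]_{(\pi)}$ whenever $\pi$ is irreducible of degree greater than $d_0$.

The norms $b_j=N_{F/k(c)}(a_j)$ form a P-recursive sequence, being a product of conjugate sequences. It suffices to find such a $\pi$ dividing no nonzero $b_j$. We can then take any $\mathcal V$ above $k[c]_{(\pi)}$.

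Embed $k$ in $\mathbb C$. For each $\ell\ge1$, take a monic real polynomial of degree greater than $d_0$ whose roots come within $1/\ell$ of every point of the disc $|c|\le\ell$. Fix a prime that is unramified in the number field $k\cap\overline{\mathbb Q}$. By weak approximation there is a nearby monic $\pi_\ell\in\mathbb Q[c]$ that is Eisenstein at this prime and has the same property with $2/\ell$. It is irreducible over $k\cap\overline{\mathbb Q}$, hence over $k$.

Suppose that every $\pi_\ell$ divides a nonzero $b_{j_\ell}$. Then $j_\ell\to\infty$, and any given disc contains a zero of $b_{j_\ell}$ for all large $\ell$. This contradicts Proposition 4.1.

*Proof in case (b).* We first show that, for some $N$, every coefficient of $\varphi$ is killed by a nonzero operator in $k[c,\partial_c]$ of order and degree at most $N$.

Let $f=\sum a_Jt^J$ be a component. Being algebraic over $k(c,t)$, it generates a holonomic module $\mathcal M$ over the Weyl algebra in $c,t$. Tensor products over the polynomial ring and direct images under projections preserve holonomic modules [6, Chapter 18]. Let $\mathfrak p\subset k[s_1,\dots,s_m]$ be a prime ideal with residue field $\kappa$, and consider
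$$(\mathcal M\otimes\kappa)\Big/\sum_i(t_i\partial_i-s_i)(\mathcal M\otimes\kappa).$$
This is the direct image on the $c$-line of the tensor product of $\mathcal M\otimes\kappa$ with the holonomic module defined by $\partial_c$ and the $\partial_it_i+s_i$. It is therefore holonomic, and the class of $f$ has a nonzero annihilator.

Clearing denominators gives a nonzero $\mathcal L\in(k[s]/\mathfrak p)[c,\partial_c]$ with $\mathcal Lf=\sum(t_i\partial_i-s_i)g_i$, where $g_i\in\mathcal M\otimes k[s]/\mathfrak p$. For an exponent $J\in V(\mathfrak p)$, set $s=J$ and take the coefficient of $t^J$. We get $\mathcal L(J)a_J=0$, and $\mathcal L(J)\neq0$ outside a proper closed subset of $V(\mathfrak p)$. Noetherian induction gives $N$.

Next, apply (2) to the algebraic equation of each component. Here $\chi$ does not depend on the degree, and division by $\chi$ only requires inverting its leading coefficient. So all coefficients of $\varphi$ lie in a finitely generated $k[c]$-algebra $A\subset F$.

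We now argue $p$-adically, as in the method of Skolem, Mahler and Lech. Choose a prime $p>N$ and embed $k$ in a finite extension $E$ of $\mathbb Q_p$. Choose $\zeta\in\overline{\mathbb Q}$ of degree greater than $N$ over $E$, away from the branch points and poles of the generators of $A$. Since $E$ has only finitely many extensions of degree at most $N$, the point $\zeta$ has positive distance from their union. Put $c=\zeta+p^\ell u$ with $\ell$ large. Then:

* $A$ embeds in the ring of series converging on $|u|\le1$, over a finite extension $E'$ of $E$;
* every nonzero polynomial in $k[c]$ of degree at most $N$ becomes a constant times $1+\epsilon(u)$, where all coefficients of $\epsilon$ have absolute value less than $1$.

Let $b=\sum b_\nu u^\nu/\nu!$ be a nonzero coefficient of $\varphi$, scaled so that $\max|b_\nu|=1$. Since $b_\nu\to0$, there is a last index $\nu_0$ with $|b_{\nu_0}|=1$. Write the differential equation of $b$ as $\sum_{i\le N}\lambda_i(1+\epsilon_i)\partial_u^ib=0$, with $\max|\lambda_i|=1$. Differentiating $\nu$ times at zero gives
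$$\Bigl|\sum_i\lambda_ib_{\nu+i}\Bigr|<1.$$
Let $i_0$ be the first index with $|\lambda_{i_0}|=1$. If $\nu_0\ge i_0$, then for $\nu=\nu_0-i_0$ exactly one summand has absolute value $1$, which is impossible. Hence $\nu_0<N$.

Take $u=p^{1+1/\ell'}$, where $\ell'$ is a prime exceeding $N$ and the ramification index of $E'$. The terms of $b(u)$ with $\nu>\nu_0$ are smaller than the term with $\nu=\nu_0$, because $v_p(\nu!)\le\nu-\nu_0$. The nonzero terms with $\nu\le\nu_0$ have distinct absolute values. Thus $b(u)\ne0$.

The point $u$ does not depend on $b$. Evaluation at $u$ sends $c$ to an algebraic number, so its kernel is a nonzero prime ideal of $A$ containing no nonzero coefficient of $\varphi$. Take a valuation ring $\mathcal V$ of $F$ dominating the localization at this prime. It is discrete, since $F$ is a function field in one variable over $k$. ∎

## 6. The Fundamental Theorem over countable fields

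**Theorem 6.1 (Fundamental Theorem with optimal transcendence degree).** *Let $K$ be algebraically closed, and let $k$ be a subfield with $[K:k]=\infty$. Let $\Sigma$ have coefficients in $k[[t]]$ and nonlinear order at most $r\in\mathbb Z_{\ge0}\cup\{\infty\}$. If $\operatorname{trdeg}_kK\ge r$, then (1) holds.*

*The bound is optimal. For every finitely generated $k$, every $m$ and every finite $r$, there is a system with polynomial coefficients over $k$, of nonlinear order at most $r$, for which (1) fails whenever $\operatorname{trdeg}_kK<r$.*

*Proof.* By Proposition 2.1, we must replace a solution over an extension of $K$ by a solution over $K$ with the same support. If $r=\infty$, its coefficients generate a countably generated extension of $k$, which embeds in $K$ over $k$.

Let $r$ be finite, and write the solution as $(\xi,\eta)$ according to the two groups of unknowns. By Proposition 3.2, the coefficients of $\xi$ generate a finitely generated extension $F$ of $k$ that embeds in $K$ over $k$.

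We have $[K:F]=\infty$. Otherwise $K$ would be finitely generated over $k$, and hence transcendental over $k$. But then it would contain a subfield $k(c^{1/\ell}:\ell\ge1)$, which is not finitely generated over $k$.

Substituting $\xi$ into $\Sigma$ leaves a linear system over $F[[t]]$. Lemma 3.3 replaces $\eta$ by a solution of it over $K$ with the same support. Optimality is proved in Example 7.1. ∎

The ring $R_{m,n}$ is a countable union of Noetherian rings, so every ideal has generators defined over a countable field. Thus Theorem 6.1 contains [8, Theorem 6.1].

**Theorem 6.2.** *Let $K$ be any algebraically closed field, and let $\Sigma$ be a system with polynomial coefficients. Let $\varphi$ be a solution over an extension of $K$. Assume that its components are algebraic, or that $m=1$ and its components are holonomic. Then $\Sigma$ has a solution of the same kind over $K$ with the same support.*

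*In particular, (1) holds if all solutions over extensions of $K$ are of one of these kinds.*

*Proof.* Let $k\subset K$ be a finitely generated field over which $\Sigma$ is defined. By (2), some finitely generated extension $F$ of $k$ contains the coefficients of $\varphi$ and of algebraic, respectively linear differential, equations for its components. Among all solutions of this kind and with this support, choose one with $\operatorname{trdeg}_kF$ minimal.

Suppose that this degree is positive. Then $F$ is finite over a rational function field $k_1(c)$, with $k_1\supseteq k$ finitely generated. Reduce $\varphi$ modulo the maximal ideal of the ring $\mathcal V\supseteq k_1$ from Proposition 5.1. The result solves $\Sigma$ and has the same support. It is still algebraic or holonomic, because each equation can be scaled to have coefficients in $\mathcal V$, one of them a unit. The residue field is finite over $k_1$, which contradicts minimality.

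So $F$ is algebraic over $k$ and embeds in $K$. The last assertion follows from Proposition 2.1. ∎

For example, (1) holds over $\overline{\mathbb Q}$ for every eigenvalue problem $x_1''=(Q(t)-x_2)x_1$, $x_2'=0$, with $Q$ a polynomial. Taking $\Sigma=\emptyset$ shows that the zero set of any P-recursive sequence in characteristic zero is the zero set of one over a number field.

**Theorem 6.3.** *Let $K$ be any field of characteristic zero.*

1. *For each $m$, the equality (1) holds for all linear systems with polynomial coefficients if and only if $K$ is not finitely generated over $\mathbb Q$.*
2. *Let $\Sigma$ be such a system with $m=1$. Assume that $G$ contains, for each $i$, a nonzero homogeneous linear equation in $x_i$ alone with polynomial coefficients. If $K$ is not a number field, then (1) holds.*

*Proof.* A system with polynomial coefficients is defined over a finitely generated field $k$. If $K$ is not finitely generated, then $[K:k]=\infty$, and Proposition 2.1 and Lemma 3.3 give (1). The converse is Example 7.1 with $r=0$ and $k=K$.

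For the second part, we may now assume that $K$ is finite over a rational function field $k(c)$, with $k$ finitely generated. Let $S$ be the support of a solution over $L\supseteq K$. The solutions over $K$ with support contained in $S$ form a finite-dimensional affine space $X$ of holonomic tuples. Applying $K$-linear maps $L\to K$ that fix $1$ shows that $X$ is nonempty and that the supports of its members cover $S$. Hence finitely many members already cover $S$.

Given $\varphi,\psi\in X$, apply Proposition 5.1 to $(\varphi,\psi)$ and choose $\lambda\ne0$ in the maximal ideal of $\mathcal V$. Then $(1-\lambda)\varphi+\lambda\psi\in X$ has support $\operatorname{Supp}\varphi\cup\operatorname{Supp}\psi$. Repeating this gives a member with support $S$. ∎

## 7. Examples and remarks on the hypotheses

Each example gives a solution over a large field. Its support is a tropical solution by Proposition 2.1, and we examine the fields over which it can be realized. In the first two examples, $t$ means $t_1$.

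**Example 7.1 (The bound is optimal).** Let $k=\mathbb Q(\kappa_1,\dots,\kappa_s)$ with all $\kappa_i\ne0$. Take unknowns $c_i,\bar c_i$ for $1\le i\le r$, and call the symbols $1,-1,\kappa_i^{\pm1},c_i,\bar c_i$ *multipliers*. Take further unknowns $u_0,u_1,v_0,v_1$, and one unknown $y_\lambda$ for each multiplier. The system
$$\partial_lc_i=0\ \ (1\le l\le m),\qquad c_i\bar c_i=1,$$
$$\partial_1\bigl((1-t)(u_0+u_1)\bigr)=\partial_1\bigl((1-t)(v_0+v_1)\bigr)=0,$$
$$\sum_\lambda(1-\lambda t)y_\lambda=t(u_1+v_1)$$
has nonlinear order at most $r$. It is linear when $r=0$.

Work over the rational function field $k(c_1,\dots,c_r,u,v)$, with $\bar c_i=c_i^{-1}$. Let $\mathcal A$ be the ring generated by the multipliers. Consider the moves $p\mapsto\lambda p+\epsilon u+\epsilon'v$, with $\lambda$ a multiplier and $\epsilon,\epsilon'\in\{0,1\}$.

If $\mu$ is a product of multipliers, we can add $\mu u$ to $p$ by multiplying by $\mu^{-1}$, adding $u$, and multiplying by $\mu$. The same holds for $v$. So there is a sequence
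$$p_0=0,\qquad p_{j+1}=\lambda_jp_j+\epsilon_ju+\epsilon_j'v$$
that visits every element of the countable set $\mathcal Au+\mathcal Av$. It gives the solution
$$y_\lambda=\sum_{j:\,\lambda_j=\lambda}p_jt^j,\qquad u_1=u\sum_j\epsilon_jt^j,\qquad u_0=u\sum_j(1-\epsilon_j)t^j,$$
with $v_0,v_1$ defined in the same way from $v$ and $\epsilon'_j$.

Take a solution over $K\supseteq k$ with the same support, and mark its components with a star. We have $u_0^*+u_1^*=u^*/(1-t)$ for a constant $u^*$, and the supports force $u_1^*=u^*\sum\epsilon_jt^j$. The same holds for $v$. By induction, the coefficient of $t^j$ in $y^*_{\lambda_j}$ is $p_j(c^*,u^*,v^*)$.

This coefficient must be nonzero whenever $p_j\ne0$. Hence $c_1^*,\dots,c_r^*$ are algebraically independent over $k$, and $u^*,v^*$ are linearly independent over $k$. So (1) forces $\operatorname{trdeg}_kK\ge r$ and $K\ne k$.

**Example 7.2 (The parabola).** For the equation $x_2=x_1^2$, the equality (1) fails over every field of finite transcendence degree over $\mathbb Q$. The proof recovers field operations from incidences, following the idea of von Staudt.

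Let $L=\mathbb Q(s_1,s_2,\dots)$. List the polynomials in $L[t]$ of degree at most two with constant term $1$ as $A_1,A_2,\dots$, and put $\varphi=\sum t^{5\cdot3^i}A_i$. The sums $3^i+3^l$ with $i\le l$ are distinct, so the products $A_iA_l$ occupy disjoint blocks of $\varphi^2$.

A solution over $K$ with the support of $(\varphi,\varphi^2)$ therefore gives polynomials $A^*\in K[t]$ with
$$\operatorname{Supp}A^*=\operatorname{Supp}A,\qquad\operatorname{Supp}(A^*B^*)=\operatorname{Supp}(AB).$$
Scale each $A^*$ to have constant term $1$, and rescale $t$ so that $(1+t)^*=1+t$. Define $\iota:L\to K$ by $(1+at)^*=1+\iota(a)t$. The product $(1+at)(1-at)$ shows that $\iota(-a)=-\iota(a)$.

For $a,b\ne0$, put $Q_{a,b}=1+at+abt^2$. Its products with $1-at$ and $1-bt$ show that $Q_{a,b}^*=Q_{\iota(a),\iota(b)}$. The coefficient of $t^2$ in $Q_{a,b}Q_{c,d}$ now gives, for nonzero $a,b,c,d$,
$$a(b+c)=-cd\quad\Longrightarrow\quad\iota(a)\bigl(\iota(b)+\iota(c)\bigr)=-\iota(c)\iota(d).$$
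Taking $a=c$ shows that $\iota$ is additive. Taking $c=1$ then shows that it is multiplicative. So $L$ embeds in $K$.

For $n=1$ and $m\ge2$, the same argument applies to $\partial_2x=(x-t_2\partial_2x)^2$ and its solution $\varphi+t_2\varphi^2$. Together with Theorem 6.1, this proves the following.

**Corollary 7.3.** *Fix $(m,n)\ne(1,1)$, and let $K$ be algebraically closed. Then (1) holds for all systems with polynomial coefficients if and only if $K$ has infinite transcendence degree over $\mathbb Q$.*

The systems above have solutions that depend on arbitrary series. In view of Theorem 6.2, one might hope that (1) holds over $\overline{\mathbb Q}$ for all systems of finite order with polynomial coefficients. This is false for every $m\ge2$.

**Example 7.4 (Finite order is not enough).** Put $q=t_1t_2$ and $s=t_2$, and define
$$E=\sum_{\ell\ge1}q^\ell\Bigl(\sum_{\substack{i\mid\ell\\ i\equiv1\,(4)}}s^i-\sum_{\substack{i\mid\ell\\ i\equiv3\,(4)}}s^{-i}\Bigr),\qquad f=\frac{(1-q^8)E}{1-s}\sum_{y\in\mathbb Z}c^ys^{y^2}.$$
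Then $f\in\mathbb Q[c^{\pm1}][[t_1,t_2]]$. We claim that every $\alpha\in\overline{\mathbb Q}^\times$ is a root of a nonzero coefficient of $f$.

Let $h$ be large, and let $\mathcal P$ be the set of primes $p\equiv1\pmod4$ in $(h/2,h]$. Let $\epsilon_p\in\{0,\pm1\}$ be given for $p\in\mathcal P$. By the Chinese remainder theorem, there is an even integer $a$, prime to $3$, such that:

* $p\mid a^2+9$ if $\epsilon_p=1$;
* $p\mid a^2+1$ if $\epsilon_p=-1$;
* $p\mid a$ for every other prime $p\le h$ with $p\equiv1\pmod4$.

All positive divisors of $\ell=a^2+9$ and of $\ell-8$ are $1$ modulo $4$. The coefficient of $q^\ell$ in $(1-q^8)E$ is therefore $\sum\epsilon_ps^p+O(s^{h+1})$. With $\beta_y=\sum_{|i|\le y}c^i$, the coefficient of $q^\ell s^h$ in $f$ is
$$\sum_{p\in\mathcal P}\epsilon_p\,\beta_{\lfloor\sqrt{h-p}\rfloor}.$$

Let $n_y$ count the $p\in\mathcal P$ with $\lfloor\sqrt{h-p}\rfloor=y$. The prime number theorem for progressions gives $\sum n_y\gg h/\log h$, and the Brun–Titchmarsh inequality gives $n_y\ll\sqrt h/\log h$. So $\gg\sqrt h$ of the $n_y$ exceed $h^{1/4}$. There are thus at least $\exp(\delta\sqrt h\log h)$ distinct sums $\sum m_y\beta_y$ with integers $0\le m_y\le n_y$, for a fixed $\delta>0$.

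At $\alpha$ these sums take only $\exp(O_\alpha(\sqrt h))$ values. Indeed, after multiplication by a common denominator, the values are integers of $\mathbb Q(\alpha)$ all of whose conjugates are bounded by $\exp(O_\alpha(\sqrt h))$. So two of the sums agree at $\alpha$. Their difference is a nonzero coefficient of $f$, which proves the claim.

We now build the system. The series $\vartheta(q,w)=\sum q^{y^2}w^y$ and its derivatives generate a field of finite transcendence degree, by the heat equation and the differential equation of the Weierstrass function. By Jacobi's triple product, $\sum_{i,l\ge1}q^{il}(w^i-w^{-i})$ differs from $-w\partial_w\log\vartheta(q^{1/2},-q^{1/2}w)$ by a rational function. The series $E$ is a linear combination of its values at $w=\zeta s$ with $\zeta^4=1$. Hence $f$ and its derivatives generate a field of finite transcendence degree over $\mathbb Q(c,t_1,t_2)$.

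Choose a relation $P[f]=0$ as in Lemma 3.1, with coefficients in $\mathbb Q[c,t_1,t_2]$. Let $\chi_0\in\mathbb Q[c^{\pm1},N]$ be a nonzero coefficient of $\chi$, and choose $N_0>d$ with $\chi_0(N)\ne0$ for $N\ge N_0$. Choose also nonzero relations $Q_i(f,\partial_if,\dots,\partial_i^\rho f)=0$ over $\mathbb Q[c,t_1,t_2]$ for $i=1,2$. After dividing by their contents in $\mathbb Q[c]$, they stay nonzero at every value of $c$. In the unknowns $c,\bar c,x,y_1,y_2$, take the equations
$$\partial_ic=0,\qquad c\bar c=1,\qquad P[x]=Q_1(x)=Q_2(x)=0,\qquad\partial_ix=0\ \ (i>2),$$
$$y_1=x-f_{<N_0},\qquad y_2=\sum_{N\ge0}\chi_0(N)t_1^N.$$
The last series is rational, and we clear its denominator. The system then has polynomial coefficients. It has finite order, because $Q_1$ and $Q_2$ make all derivatives of $x$ algebraic over $c,t_1,t_2$ and the $\partial_1^a\partial_2^bx$ with $a,b<\rho$.

There is a solution over $\mathbb Q(c)$ with $x=f$. Suppose that a solution over $\overline{\mathbb Q}$ has the same support, and let $\alpha$ be its value of $c$. The support of $y_1$ shows that $x$ agrees with $f|_{c=\alpha}$ below degree $N_0$. The support of $y_2$ shows that $\chi(N)|_{c=\alpha}\ne0$ for $N\ge N_0$. By (2), $x=f|_{c=\alpha}$. By the claim, its support is strictly smaller than that of $f$, a contradiction.

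**Remark 7.5.** Three questions are not settled here. The first is whether (1) holds over $\overline{\mathbb Q}$ for every ordinary system of finite order with polynomial coefficients; this includes the case $m=n=1$ excluded from Corollary 7.3. The second is whether Theorem 6.2 extends to holonomic series in several variables. The third is whether the second part of Theorem 6.3 holds over number fields.
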